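\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{axiom}{Axiom}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fdn}{\mathcal{F}^{\textup{dn}}}
\newcommand{\FudnO}{\mathcal{F}_u^{\textup{dn},\circ}}
\newcommand{\pind}{p_{\mathrm{ind}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\md}{\,\mathrm{d}}

\title{Representing dependence uncertainty:\\a least-squares proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Marginal beliefs confine the expected utility of an act to an interval. Bauch and Hartmann characterize by five axioms the preferences that value every act somewhere in this interval. We give a short proof of their theorem, including its uniqueness statements. For each act, we fit a joint distribution by least squares to the value of that act and to the values of bets on single coordinates. The first-order condition and the dominance axiom force the fit to be exact. Beyond elementary calculus, the proof uses only the von Neumann--Morgenstern theorem for lotteries.
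\smallskip

\noindent
\emph{keywords:} dependence uncertainty, product spaces, coherence, least squares
\end{abstract}

\section{Introduction}

A firm that knows how often each of its two suppliers delivers need not know how often they deliver together. Its valuation of a project that needs both deliveries may then reflect caution or optimism. Still, one would expect that valuation to agree with \emph{some} joint distribution that fits what the firm knows.

\citet[Theorem~1]{BH} give this idea a behavioral foundation. On a finite state space $\Omega=\Omega_1\times\cdots\times\Omega_n$, their axioms characterize the functionals
\begin{equation}\label{eq:V}
V(f)=\alpha(f)\min_{p\in\mathcal P}\int_\Omega u(f)\md p
+\bigl(1-\alpha(f)\bigr)\max_{p\in\mathcal P}\int_\Omega u(f)\md p,
\end{equation}
in which $\mathcal P$ collects the joint distributions with the decision maker's marginal beliefs and $\alpha(f)\in[0,1]$.

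The hard part is to keep the value of $f$ between the minimum and the maximum. The original proof, the only one we know of, encloses $f$ between two dependence-neutral acts whose values are exactly these bounds. It obtains the marginals from the Anscombe--Aumann theorem on each subspace. It then evaluates neutral acts through a structure theorem, proved prize by prize, that decomposes them into acts depending on one coordinate. An iteration over the extreme points of $\mathcal P$ produces the enclosing utility profiles, and a further lemma realizes them by neutral acts.

Our proof needs none of these four ingredients. Because $\alpha$ may vary with the act, \eqref{eq:V} says only that each $f$ has some $p\in\mathcal P$ with $V(f)=\int_\Omega u(f)\md p$. We look for this one probability instead of two extremal acts. Among \emph{all} probabilities on $\Omega$, we take one that best fits the value of $f$ and the values of bets on single coordinates. Dominance turns the first-order condition into the statement that the sum of squared residuals is at most zero. This one computation shows both that the marginal beliefs are probabilities and that the value of $f$ lies between the two bounds. Marginals without full support require no separate argument.

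\paragraph{Related literature.}
The model, the axioms and the theorem are due to \citet{BH}. Our arguments for necessity and uniqueness are routine and close to theirs. Like them, we use the standard supremum argument to find an act indifferent to $f$, although we need it only along constant acts. Act-dependent weights on worst and best cases appear earlier, for other sets of priors, in \citet{GMM} and \citet{CGMMS}.

The least-squares idea comes from de Finetti's treatment of coherence under quadratic loss \citep[Chapter~3]{dF}, where a list of forecasts is projected onto the convex hull of its possible realizations; see also \citet{Predd}. The resulting bounds on $V(f)$ are an instance of his fundamental theorem of prevision, for which see \citet{LDR}. Our contribution is to observe that the axioms of Bauch and Hartmann yield coherence directly, one act at a time, and that this makes their constructions unnecessary. We carry out the projection argument in full.

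The enclosing profiles in the original proof are optimal solutions to the duals of multi-marginal transport problems. One could therefore replace the iteration by an appeal to strong duality with dual attainment \citep{Kellerer}, which moves that part of the work into the cited theorem. We invoke no duality, separation or extension theorem. The probability we need exists because a polynomial attains its minimum on the simplex.

\bigskip
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:model} states the axioms and the theorem and illustrates the method. The complete proof is in Appendix~\ref{app}.

\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $\Omega=\Omega_1\times\cdots\times\Omega_n$ is finite and non-empty, and $\Delta(\Omega)$ is the simplex of probabilities on it. For $\omega_i\in\Omega_i$, the \emph{marginal event} $[\omega_i]$ consists of the states with $i$th coordinate $\omega_i$. We write $\mathcal E$ for the family of all marginal events, $\one_E$ for the indicator of $E$, and $\delta_\omega$ for the point mass at $\omega$. Real numbers are identified with constant functions, and functions are compared state by state.

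As in \citet{AA}, $X$ is the set of finitely supported lotteries over a set of prizes, and $\F$ is the set of \emph{acts} $f\colon\Omega\to X$. Acts are mixed state by state, and lotteries are identified with constant acts. For $u\colon X\to\R$, we call $u(f):=u\circ f$ the \emph{utility profile} of $f$. A preference is a binary relation $\succcurlyeq$ on $\F$, with strict part $\succ$ and symmetric part $\sim$.

We use one result from the literature, the \emph{von Neumann--Morgenstern theorem} \citep[see][Chapter~8]{Fishburn}. Let $\succcurlyeq$ be complete and transitive on $X$. Suppose that, for all $x,y,z\in X$,
\begin{itemize}
\item $x\succcurlyeq y\iff\lambda x+(1-\lambda)z\succcurlyeq\lambda y+(1-\lambda)z$ for each $\lambda\in(0,1)$, and
\item $x\succ y\succ z$ implies $\lambda x+(1-\lambda)z\succ y\succ\kappa x+(1-\kappa)z$ for some $\lambda,\kappa\in(0,1)$.
\end{itemize}
Then $\succcurlyeq$ is represented on $X$ by an affine function, unique up to positive affine transformations.

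\section{Choice under dependence uncertainty}\label{sec:model}

This section recalls the definitions and axioms of \citet{BH}, states their theorem, and explains the idea of the new proof.

\subsection{Dependence structures and dependence-neutral acts}

\begin{definition}[Dependence uncertainty set and dependence structures]
Given $p_i\in\Delta(\Omega_i)$ for $i=1,\ldots,n$, put
\[
\mathcal P=\mathcal P(\Omega;p_1,\ldots,p_n):=\{p\in\Delta(\Omega)\mid p([\omega_i])=p_i(\omega_i)\text{ for all }i\text{ and }\omega_i\}.
\]
The set $Q(\Omega)$ of \emph{dependence structures} consists of the signed measures on $\Omega$ that vanish on every marginal event.
\end{definition}

The set $\mathcal P$ is convex and compact, and the difference of any two of its elements lies in $Q(\Omega)$. It contains the product $\pind:=p_1\otimes\cdots\otimes p_n$, whose support is $\Omega^\circ:=\supp(p_1)\times\cdots\times\supp(p_n)$.

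\begin{definition}[Dependence neutrality]
The set $\Fdn$ of \emph{dependence-neutral} acts consists of those $f$ with $\int_\Omega w(f)\md q=0$ for all affine $w\colon X\to\R$ and all $q\in Q(\Omega)$. For fixed $u$ and $p_1,\ldots,p_n$, the set $\FudnO$ consists of those $f$ with $\int_{\Omega^\circ}u(f)\md q=0$ for all $q\in Q(\Omega^\circ)$.
\end{definition}

Directly from the definition, $\Fdn$ is convex and contains every act that depends on a single coordinate. In particular, $X\subseteq\Fdn$. The set $\FudnO$ enters only the uniqueness statement.

\subsection{Representation}\label{sec:rep}

\begin{axiom}[Non-trivial Weak Order]\label{ax:order}
The relation $\succcurlyeq$ is complete and transitive, and $f\succ g$ for some acts $f,g$.
\end{axiom}

\begin{axiom}[Unboundedness]\label{ax:unb}
Some pair of lotteries $x\succ x'$ has the following property: each $\lambda\in(0,1)$ admits $y,y'\in X$ with $\lambda y+(1-\lambda)x'\succ x$ and $x'\succ\lambda y'+(1-\lambda)x$.
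\end{axiom}

\begin{axiom}[$\Fdn$-Bracketed Archimedean]\label{ax:arch}
Whenever $f\succ g\succ h$ with $f,h\in\Fdn$ and $g\in\F$, some $\lambda,\kappa\in(0,1)$ satisfy $\lambda f+(1-\lambda)h\succ g\succ\kappa f+(1-\kappa)h$.
\end{axiom}

\begin{axiom}[$\Fdn$-Independence]\label{ax:ind}
If $f,g,h\in\Fdn$ and $\lambda\in(0,1)$, then $f\succcurlyeq g$ is equivalent to $\lambda f+(1-\lambda)h\succcurlyeq\lambda g+(1-\lambda)h$.
\end{axiom}

\begin{axiom}[$\Fdn$-Bracketed Dominance]\label{ax:dom}
If $f(\omega)\succcurlyeq g(\omega)$ in every state and at least one of $f,g$ belongs to $\Fdn$, then $f\succcurlyeq g$.
\end{axiom}

As in the original proof, \emph{unbounded} means unbounded both above and below.

\begin{theorem}[\citealp{BH}]\label{thm}
For a preference $\succcurlyeq$ on $\F$, the following two statements are equivalent.
\begin{enumerate}
\item Axioms \ref{ax:order}--\ref{ax:dom} hold.
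\item For some unbounded affine $u\colon X\to\R$, some $\alpha\colon\F\to[0,1]$ and some $p_i\in\Delta(\Omega_i)$, $i=1,\ldots,n$, the functional \eqref{eq:V} with $\mathcal P=\mathcal P(\Omega;p_1,\ldots,p_n)$ represents $\succcurlyeq$.
\end{enumerate}
In that case, the preference determines $u$ up to positive affine transformations, determines $p_1,\ldots,p_n$, and determines $\alpha$ on $\F\setminus\FudnO$.
\end{theorem}

Sufficiency of the axioms takes three steps. First, every act has a certainty equivalent, whose utility we call $V(f)$. Second, every sum $a$ of functions of single coordinates is the utility profile of a neutral act, and the value $\ell(a)$ of that act is linear in $a$. Dominance can then be written as
\begin{equation}\label{eq:coherence}
t\,u(f)+a\geq c\quad\Longrightarrow\quad t\,V(f)+\ell(a)\geq c
\qquad(f\in\F,\ t,c\in\R).
\end{equation}
In words, a portfolio of one arbitrary act and bets on marginal events is worth at least what it guarantees. Third, we apply \eqref{eq:coherence} to the portfolio whose positions are the residuals of a least-squares fit. The next example, which the proof does not use, shows how non-zero residuals expose a violation of dominance.

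\begin{example}[Two suppliers]
We adapt the procurement example of \citet{BH}. Supplier $i\in\{1,2\}$ delivers on the event $U_i$ and fails on its complement $D_i$. The firm values the profiles $\one_{U_i}$ at $0.8$ and $\one_{D_i}$ at $0.2$. Suppose it values a project $f$ with $u(f)=\one_{U_1\cap U_2}$ at $0.4$. The probability that best fits these five numbers puts mass $1/2$ on $U_1\cap U_2$ and $1/4$ on each state with exactly one delivery. Its residuals are $0.1$ for the project, $-0.05$ for each $U_i$, and $0.05$ for each $D_i$. The portfolio with these positions pays $0.1$ on $D_1\cap D_2$ and $0$ elsewhere. Rearranged, the non-negativity of this payoff reads
\[
u(f)\geq\one_{U_1}+\one_{U_2}-1.
\]
The residuals have thus found a neutral act that $f$ dominates, although it is worth $0.8+0.8-1=0.6>0.4$.
\end{example}

\appendix
\section{Proofs}\label{app}

\subsubsection*{Proofs of Section \ref{sec:rep}}

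\begin{proof}[Proof of Theorem \ref{thm}]
\emph{2 $\Rightarrow$ 1:}
For $g\in\Fdn$, the integral $\int_\Omega u(g)\md p$ is the same for all $p\in\mathcal P$, so it equals $V(g)$. Hence $V$ is affine on $\Fdn$, which gives Axioms \ref{ax:arch} and \ref{ax:ind}. On $X$, it coincides with the unbounded function $u$, which gives Axioms \ref{ax:order} and \ref{ax:unb}. For any act $f$, convexity of $\mathcal P$ provides $p\in\mathcal P$ with $V(f)=\int_\Omega u(f)\md p$. Then $V(f)-V(g)=\int_\Omega(u(f)-u(g))\md p$ for all $g\in\Fdn$, which gives Axiom \ref{ax:dom}.

\medskip\noindent
\emph{1 $\Rightarrow$ 2:}
Since $X\subseteq\Fdn$, the von Neumann--Morgenstern theorem yields an affine $u$ that represents $\succcurlyeq$ on $X$. Normalize $u(x)=1$ and $u(x')=0$ for the pair in Axiom \ref{ax:unb}. For each $\lambda\in(0,1)$, that axiom supplies lotteries with $u(y)>1/\lambda$ and $u(y')<1-1/\lambda$. The interval $u(X)$ is therefore $\R$. For each $c\in\R$, fix a lottery $x_c$ with $u(x_c)=c$.

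\smallskip\noindent
\emph{Step 1: Certainty equivalents.}
Let $f\in\F$. Axiom \ref{ax:dom} ranks $f$ between its worst and its best outcome, so $v:=\sup\{c\mid f\succcurlyeq x_c\}$ is finite. Lotteries with utility below $v$ are strictly worse than $f$, and those with utility above $v$ are strictly better. If $x_v\succ f$, then Axiom \ref{ax:arch}, applied to $x_v\succ f\succ x_{v-1}$, gives a lottery better than $f$ with utility below $v$. If $f\succ x_v$, then the same axiom, applied to $x_{v+1}\succ f\succ x_v$, gives a lottery worse than $f$ with utility above $v$. Both are impossible, so $f\sim x_v$. Thus $V(f):=v$ represents $\succcurlyeq$ and agrees with $u$ on $X$.

\smallskip\noindent
\emph{Step 2: Dominance as a linear inequality.}
Let $A$ be the vector space of functions $a(\omega)=\sum_{i=1}^n a_i(\omega_i)$ with $a_i\colon\Omega_i\to\R$. For each $a\in A$, fix such a decomposition and set
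\[
h_a(\omega):=\frac1n\sum_{i=1}^n x_{n a_i(\omega_i)},\qquad \ell(a):=V(h_a).
\]
Then $u(h_a)=a$, and $h_a\in\Fdn$ because it is a mixture of acts that each depend on one coordinate. By Axiom \ref{ax:dom}, every act $f$ satisfies
\begin{equation}\label{eq:dom}
u(f)\geq a\ \Rightarrow\ V(f)\geq\ell(a),
\qquad
u(f)\leq a\ \Rightarrow\ V(f)\leq\ell(a).
\end{equation}
In particular, every act with profile $a$ has value $\ell(a)$, and $\ell(c)=c$ for constants. For $a,a'\in A$ and $\lambda\in(0,1)$, two applications of Axiom \ref{ax:ind} give
\[
\lambda h_a+(1-\lambda)h_{a'}\sim\lambda x_{\ell(a)}+(1-\lambda)h_{a'}\sim\lambda x_{\ell(a)}+(1-\lambda)x_{\ell(a')}.
\]
Taking values, $\ell(\lambda a+(1-\lambda)a')=\lambda\ell(a)+(1-\lambda)\ell(a')$. As $\ell(0)=0$, the map $\ell$ is linear. Now \eqref{eq:coherence} follows for every $a\in A$. For $t\neq0$, apply \eqref{eq:dom} to $f$ and $(c-a)/t$, using the first implication if $t>0$ and the second if $t<0$. For $t=0$, apply the second implication to $x_c$ and $a$.

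\smallskip\noindent
\emph{Step 3: Least squares.}
Fix $f\in\F$, and let $p$ minimize the polynomial
\[
S(p):=\Bigl(\int_\Omega u(f)\md p-V(f)\Bigr)^2+\sum_{E\in\mathcal E}\bigl(p(E)-\ell(\one_E)\bigr)^2
\]
over the compact set $\Delta(\Omega)$. Denote the residuals by $t:=\int_\Omega u(f)\md p-V(f)$ and $r_E:=p(E)-\ell(\one_E)$, and put
\[
a:=\sum_{E\in\mathcal E}r_E\one_E\in A,\qquad c:=\int_\Omega\bigl(t\,u(f)+a\bigr)\md p.
\]
Moving from $p$ toward a point mass cannot lower $S$. Hence, for every $\omega$,
\[
0\leq\frac12\,\frac{\mathrm d}{\mathrm d\varepsilon}S\bigl((1-\varepsilon)p+\varepsilon\delta_\omega\bigr)\Big|_{\varepsilon=0}
=t\,u(f(\omega))+a(\omega)-c.
\]
This is the premise of \eqref{eq:coherence}. Its conclusion and the linearity of $\ell$ give
\[
0\geq c-t\,V(f)-\ell(a)=t^2+\sum_{E\in\mathcal E}r_E^2,
\]
so all residuals vanish. The functions $p_i(\omega_i):=\ell(\one_{[\omega_i]})$, which do not depend on $f$, are therefore the marginals of $p$. Thus $p_i\in\Delta(\Omega_i)$, $p\in\mathcal P(\Omega;p_1,\ldots,p_n)$, and $V(f)=\int_\Omega u(f)\md p$. This number lies between the minimum and the maximum in \eqref{eq:V}, so \eqref{eq:V} holds for some $\alpha(f)\in[0,1]$.

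\medskip\noindent
\emph{Uniqueness:}
In any representation, $V=u$ on $X$, so $u$ is unique up to positive affine transformations by the von Neumann--Morgenstern theorem. Transforming $u$ while keeping $\alpha$ and the $p_i$ transforms $V$ in the same way. It therefore suffices to compare representations with the same $u$. They share $V$, since $V(f)$ is the utility of a certainty equivalent of $f$. They share the marginals, since $p_i(\omega_i)=V(f)$ for an act with $u(f)=\one_{[\omega_i]}$. By \eqref{eq:V}, they then share $\alpha(f)$ whenever $\int_\Omega u(f)\md p$ is not constant on $\mathcal P$.

This covers every $f\notin\FudnO$. Indeed, choose $q\in Q(\Omega^\circ)$ with $\int_{\Omega^\circ}u(f)\md q\neq0$ and extend it by zero to $\Omega$. Since $\pind$ is strictly positive on $\Omega^\circ$, we have $\pind+\varepsilon q\in\mathcal P$ for small $\varepsilon>0$. The expected utilities of $f$ under $\pind$ and $\pind+\varepsilon q$ differ.
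\end{proof}

\end{document}
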